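# A short proof of the Cheng–Yau estimate for Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lynch recently proved that a positive Jacobi field $u$ on a minimal hypersurface $\Sigma$ of $\mathbb R^3$ or $\mathbb R^4$ satisfies $|\nabla\log u|^2+|A|^2\le C\operatorname{dist}(\cdot,\partial\Sigma)^{-2}$. We give a short proof in the induced metric. It tests the Schoen–Simon–Yau inequality with $\log(1+Rv)$, where $v$ is a capacitary potential. Along the way we obtain a one-page proof of the stable Bernstein theorem in $\mathbb R^4$.

## 1. Introduction

We give a new proof of the main theorem of [L].

**Theorem 1** (Lynch). *Let $n\in\{2,3\}$, and let $\Sigma^n\to\mathbb R^{n+1}$ be a complete minimally immersed hypersurface, possibly with boundary. Let $u$ be a solution of $\Delta u+|A|^2u=0$ which is positive on $\Sigma\setminus\partial\Sigma$. Then*
$$
|\nabla\log u(p)|^2+|A(p)|^2\le C\operatorname{dist}(p,\partial\Sigma)^{-2}
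$$
*for every $p\in\Sigma\setminus\partial\Sigma$, where $C$ is universal and the distance is intrinsic.*

### Known proofs

For $n=3$, Lynch works in the conformal metric $u^{4/3}g$ of Catino–Mastrolia–Roncoroni [CMR]. He derives a differential inequality for its scalar curvature by balancing the Bochner and Simons identities. He localises this inequality using Bakry–Émery Laplacian comparison, and returns to $g$ through a distance comparison based on the second variation of length.

The difficulty lies in the bound for $|A|$. By blow-up and compactness, this bound also follows from the stable Bernstein theorem. That theorem is due to do Carmo–Peng [dCP], Fischer-Colbrie–Schoen [FCS] and Pogorelov [P] for $n=2$, where the curvature estimate is Schoen's [Sc]. For $n=3$ it is due to Chodosh–Li [CL1], with further proofs in [CL2, CMR]. Besides [L], the shortest proofs I know for $n=3$ are the following.

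* Cabré–Catino–Mari–Mastrolia–Roncoroni [CCMMR] first pass to a limit with bounded curvature. They show that its Green function decays, using the Michael–Simon inequality and heat kernel theory. They then combine a pointwise Green gradient estimate with a Schoen–Simon–Yau inequality weighted by a power of $u$.
* Hong–Wang [HW] combine the completeness of $u^{4/3}g$, a new volume comparison theorem, and a weighted curvature inequality.

### What is new

The theorem is Lynch's, and our contribution is the proof. We start from the classical inequality [SSY]
$$
\int|A|^4\phi^2\le C\int|A|^2|\nabla\phi|^2 .
$$
We need a function $\phi$ that is large near $p$ while the right side stays bounded. Two observations provide it.

1. Every positive harmonic function $h$ on an open subset of $\Sigma$ satisfies
$$
\int|A|^2|\nabla\log h|^2\eta^2\le C\int|\nabla\log h|^2|\nabla\eta|^2
$$
for all cutoffs $\eta$ (Lemma 3). The only numerical fact needed is $\sqrt2<3/2$.
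2. Let $v$ be the capacitary potential of $B_1$ in $B_{3R}$, and take $h=1+Rv$. Then $\log h\ge\log R$ on $B_1$. Since $h\ge1$, the Dirichlet energy of $v$ alone controls the error from cutting off at distance $R$ (Proposition 4).

The proof uses no conformal change, Bakry–Émery theory, Green function estimate, Sobolev inequality, volume growth estimate or limit of hypersurfaces. Its inputs are the Bochner and Simons identities, the Dirichlet principle, and Bishop's volume bound for one ball of fixed radius. Both dimensions are treated together.

Several ideas come from earlier work. Lemma 2 is due to Schoen–Simon–Yau [SSY] and Schoen–Yau [SY]. Cutoffs built from the Green function were used in [CL1] and [CCMMR]. The test function and the integration by parts in Lemma 3 have counterparts for the Green function in Hong–Li–Wang [HLW, §3], where the necessary integrability comes from a continuation argument in the exponent. Section 4 is standard, and is written out to make the paper self-contained.

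### Notation and basic facts

Write $a=|A|$, and let $\|\cdot\|$ be the $L^2$ norm. The letter $C$ denotes universal constants. Balls $B_t=B_t(p)$ are intrinsic. By completeness, $\overline B_t$ is a compact subset of the interior when $t<\operatorname{dist}(p,\partial\Sigma)$. This distance is $\infty$ if there is no boundary.

A *test function* is an $H^1$ function with compact support in the interior. The Jacobi equation and integration by parts give $\|\nabla\phi\|^2-\|a\phi\|^2=\|\nabla\phi-\phi\nabla\log u\|^2$. Hence every test function satisfies the stability inequality
$$
\|a\phi\|\le\|\nabla\phi\|. \tag{1}
$$
Sections 2 and 3 use $u$ only through (1).

The Gauss equation gives $\operatorname{Ric}=-A^2\ge-a^2g$. Simons' identity [Si] and Bochner's formula therefore read
$$
\tfrac12\Delta a^2=|\nabla A|^2-a^4,\qquad
\tfrac12\Delta|\nabla f|^2\ge|\nabla^2f|^2+\langle\nabla f,\nabla\Delta f\rangle-a^2|\nabla f|^2. \tag{2}
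$$

## 2. Two integral inequalities

Let $U$ be an open subset of $\Sigma\setminus\partial\Sigma$.

**Lemma 2** ([SSY], [SY]). *Let $w=a$, or let $w=|\nabla h|$ with $h$ harmonic on $U$. Then every test function $\phi$ supported in $U$ satisfies*
$$
\|\phi\nabla w\|\le\sqrt2\,\|w\nabla\phi\|,\qquad \|aw\phi\|\le3\,\|w\nabla\phi\|.
$$

*Proof.* Let $S$ be a trace-free symmetric matrix of size $n\le3$. Each eigenvalue $\lambda$ is minus the sum of the others, so $\lambda^2\le2(|S|^2-\lambda^2)$. Thus $|Se|^2\le\frac23|S|^2$ for unit vectors $e$.

Taking $S=\nabla^2h$ gives $|\nabla|\nabla h||^2\le\frac23|\nabla^2h|^2$ where $\nabla h\ne0$. Where $a\neq0$, choose an orthonormal basis diagonalising $A$. By Cauchy–Schwarz and the Codazzi equations,
$$
|\nabla a|^2\le\sum_{i,k}(\nabla_kA_{ii})^2=\sum_i|(\nabla_iA)e_i|^2\le\tfrac23|\nabla A|^2 .
$$
In both cases $w$ is locally Lipschitz, $w^2$ is smooth, and $\nabla w=0$ almost everywhere on $\{w=0\}$. So (2) gives
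$$
\tfrac12\Delta w^2\ge\tfrac32|\nabla w|^2-a^2w^2\quad\text{almost everywhere.}
$$
Expanding the square and integrating the cross term by parts, we get
$$
\begin{aligned}
\|\nabla(w\phi)\|^2&=\|w\nabla\phi\|^2+\int\phi^2\big(|\nabla w|^2-\tfrac12\Delta w^2\big)\\
&\le\|w\nabla\phi\|^2-\tfrac12\|\phi\nabla w\|^2+\|aw\phi\|^2 .
\end{aligned}
$$
By (1), the left side is at least $\|aw\phi\|^2$. This proves the first inequality. The second follows, since $\|aw\phi\|\le\|\nabla(w\phi)\|\le(1+\sqrt2)\|w\nabla\phi\|$. ∎

**Lemma 3.** *Let $h>0$ be harmonic on $U$, and let $\eta$ be Lipschitz with compact support in $U$. Then*
$$
\|a\,\eta\,\nabla\log h\|\le90\,\big\|\,|\nabla\eta|\,\nabla\log h\,\big\| .
$$

*Proof.* Put $w=|\nabla h|$ and
$$
X=\|\eta\,w^2h^{-2}\|,\qquad Y=\|\eta\,h^{-1}\nabla w\|,\qquad E=\|wh^{-1}\nabla\eta\|.
$$
The function $\phi=\eta/h$ satisfies $\|w\nabla\phi\|\le X+E$, so Lemma 2 gives
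$$
Y\le\sqrt2\,(X+E),\qquad \|a\,\eta\,\nabla\log h\|\le3(X+E). \tag{3}
$$
Since $h$ is harmonic, $\operatorname{div}(h^{-3}\nabla h)=-3w^2h^{-4}$. Multiply by $\eta^2w^2$, integrate by parts, and apply Cauchy–Schwarz:
$$
3X^2=2\int\eta\,w\,h^{-3}\langle\nabla h,\ \eta\nabla w+w\nabla\eta\rangle\le2X(Y+E).
$$
Therefore
$$
\tfrac32X\le Y+E\le\sqrt2\,X+(1+\sqrt2)E .
$$
Because $\sqrt2<\frac32$, we can absorb the term $\sqrt2\,X$ and obtain $X\le29E$. The second inequality in (3) finishes the proof. ∎

## 3. The integral curvature estimate

**Proposition 4.** *Suppose that $R\ge4$, that $\operatorname{dist}(p,\partial\Sigma)>3R$, and that $a\le1$ on $B_8$. Then*
$$
\int_{B_1}a^4\le\frac{C}{(\log R)^2}.
$$

*Proof.* Since $\operatorname{Ric}\ge-g$ on $B_8$, Bishop's inequality gives $\operatorname{vol}(B_8)\le C$. Let $r=\operatorname{dist}(p,\cdot)$ and
$$
\chi_t=\min\{1,(2-r/t)_+\}.
$$
Thus $\chi_t=1$ on $B_t$, $\chi_t=0$ outside $B_{2t}$, and $|\nabla\chi_t|\le1/t$.

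*The potential.* Let $v$ minimise $\|\nabla v\|$ among the functions in $H^1_0(B_{3R})$ with $v\ge1$ on $B_1$. Truncation does not increase energy, so the direct method gives a minimiser with $0\le v\le1$. It is weakly superharmonic in $B_{3R}$, and it is harmonic, hence smooth, in $U=\{1<r<3R\}$. Comparison with $\chi_1$ gives $\|\nabla v\|\le C$.

Set
$$
h=1+Rv,\qquad \ell=\log h\in H^1_0(B_{3R}).
$$
Then $\ell\ge\log R$ on $B_1$. We claim that
$$
R^{-1}\|\nabla\ell\|+\|\nabla\ell\|_{L^2(B_4)}\le C. \tag{4}
$$
The first term is bounded because $h\ge1$ implies $|\nabla\ell|\le R|\nabla v|$. For the second, superharmonicity gives
$$
0\le\int\langle\nabla h,\nabla(\chi_4^2/h)\rangle=2\int\chi_4\langle\nabla\ell,\nabla\chi_4\rangle-\|\chi_4\nabla\ell\|^2 .
$$
Hence $\|\chi_4\nabla\ell\|\le2\|\nabla\chi_4\|\le C$, which proves (4).

*The test function.* Apply Lemma 2 on $\Sigma\setminus\partial\Sigma$ with $w=a$ and $\phi=\chi_R\ell$. Writing $\eta=\chi_R-\chi_2$, we obtain
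$$
\tfrac13(\log R)\,\|a^2\|_{L^2(B_1)}\le\|a\nabla\phi\|
\le\|a\,\ell\,\nabla\chi_R\|+\|a\,\chi_2\nabla\ell\|+\|a\,\eta\,\nabla\ell\| .
$$
We bound the three terms on the right.

* By (1), the first is at most $R^{-1}\|a\ell\|\le R^{-1}\|\nabla\ell\|$.
* Since $a\le1$ on $B_4$, the second is at most $\|\nabla\ell\|_{L^2(B_4)}$.
* The function $\eta$ has compact support in $U$, and $|\nabla\eta|\le R^{-1}+\mathbf 1_{B_4}$. By Lemma 3, the third is at most $90\big(R^{-1}\|\nabla\ell\|+\|\nabla\ell\|_{L^2(B_4)}\big)$.

By (4), their sum is at most $C$. ∎

This already proves the stable Bernstein theorem, with no reduction to bounded curvature.

**Corollary 5.** *A complete, two-sided, stable minimal hypersurface without boundary, immersed in $\mathbb R^3$ or $\mathbb R^4$, is flat.*

*Proof.* Given $p$, dilate so that $a\le1$ on $B_8(p)$, and let $R\to\infty$ in Proposition 4. ∎

## 4. The pointwise estimate

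We need two standard facts about regions of bounded curvature: the mean value inequality (see [CM, Chapter 1]) and the usual Cheng–Yau bound (compare [CY]).

**Lemma 6.** *Suppose that $\operatorname{dist}(p,\partial\Sigma)>1$ and $a\le1$ on $B_1$. Then*
$$
\text{(i)}\quad a(p)^4\le C\int_{B_1}a^4,\qquad\qquad
\text{(ii)}\quad|\nabla\log u(p)|^2+a(p)^2\le C .
$$

*Proof.* Let $x$ be the position vector, with $x(p)=0$. A unit-speed geodesic $\gamma:[0,1]\to\Sigma$ from $p$, viewed in $\mathbb R^{n+1}$, has $|\gamma''|\le1$. So $|\gamma(1)-\gamma'(0)|\le\frac12$, and hence $|x|\ge\frac12$ on $\partial B_1$.

For $0<t\le\frac12$, the function $\varphi_t=(t^2-|x|^2)_+$ on $\overline B_1$ therefore vanishes on $\partial B_1$. Where $\varphi_t>0$, we have $|\nabla\varphi_t|\le2|x|$ and, by minimality, $\Delta\varphi_t=-2n$.

(i) By (2), $F=a^4$ satisfies $\Delta F\ge-4F$ on $B_1$. Put $I(t)=t^{-n-2}\int_{B_1}\varphi_tF$, which is locally Lipschitz in $t$. For $t<\frac12$, the function $\varphi_t^2$ is $C^{1,1}$ with compact support in $B_1$. Thus, for almost every such $t$,
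$$
t^{n+3}I'(t)=\int_{\{\varphi_t>0\}}(2|x|^2-n\varphi_t)F
\ge\tfrac14\int F\,\Delta(\varphi_t^2)
=\tfrac14\int\varphi_t^2\,\Delta F\ge-t^{n+4}I(t).
$$
So $e^{t^2/2}I(t)$ is nondecreasing. The claim follows because $I(\frac12)\le C\int_{B_1}F$ and
$$
\liminf_{t\to0}I(t)\ge F(p)\int_{\mathbb R^n}(1-|y|^2)_+\,dy .
$$

(ii) Let $f=\log u$ and $Q=|\nabla f|^2+a^2$, so that $\Delta f=-Q$. Add the two formulas in (2), and use $|\nabla^2f|^2\ge Q^2/3$ and $a\le1$. This gives
$$
\tfrac12\Delta Q\ge\tfrac13Q^2-\sqrt Q\,|\nabla Q|-Q .
$$
We may assume $Q(p)>0$. With $\varphi=\varphi_{1/2}$, the function $\varphi^2Q$ attains a positive maximum inside $B_1$. At that point $\nabla Q/Q=-2\nabla\varphi/\varphi$, and
$$
0\ge\Delta\log(\varphi^2Q)=\frac{\Delta Q}{Q}+\frac{2\Delta\varphi}{\varphi}-\frac{6|\nabla\varphi|^2}{\varphi^2}
\ge\frac23Q-\frac{4\sqrt Q}{\varphi}-2-\frac{12}{\varphi}-\frac6{\varphi^2}.
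$$
Since $\varphi\le\frac14$, the number $m=\max\varphi\sqrt Q$ satisfies $\frac23m^2\le4m+10$. Hence $m\le8$, and $Q(p)\le16m^2\le C$. ∎

**Proof of Theorem 1.** Fix $0<\rho<\operatorname{dist}(p,\partial\Sigma)$. Let $M$ be the maximum of $(\rho-\operatorname{dist}(p,\cdot))\,a$ on $\overline B_\rho(p)$, attained at $z$. We first show that $M$ is universally bounded.

Suppose $M\ge16$. On the ball of radius $\frac12(\rho-\operatorname{dist}(p,z))$ about $z$, maximality gives $a\le2a(z)$. Dilate by the factor $2a(z)$. This ball now has radius $M$, we have $a\le1$ on it, and $a(z)=\frac12$. Lemma 6(i) and Proposition 4, applied at $z$ with $R=M/4$, give
$$
\frac1{16}\le C\int_{B_1(z)}a^4\le\frac{C}{(\log(M/4))^2}.
$$
So in all cases $M\le M_0$, for a universal constant $M_0\ge16$.

In the original scale, it follows that $a\le2M_0/\rho$ on $B_{\rho/2}(p)$. After dilation by $2M_0/\rho$, Lemma 6(ii) applies at $p$. Scaling back gives
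$$
|\nabla\log u(p)|^2+|A(p)|^2\le C\,(2M_0/\rho)^2 .
$$
Let $\rho\uparrow\operatorname{dist}(p,\partial\Sigma)$. ∎

## 5. Remarks

**The dimension.** In dimension $n$, the constant $\sqrt2$ in Lemma 2 becomes $\sqrt{n-1}$ for $w=|\nabla h|$. The absorption in Lemma 3 needs $\sqrt{n-1}<\frac32$, that is, $n\le3$. The inequality $X\le CE$ in fact fails on flat $\mathbb R^n$ for $n\ge4$. To see this, take $h=1+\Lambda|x|^{2-n}$ and $\eta=\chi_R-\chi_2$, and let $R\to\infty$ and then $\Lambda\to\infty$.

**The constant.** Every step is effective. Because of the logarithm in Proposition 4, the resulting universal constant is much larger than the value $10^{47}$ mentioned in [L].
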